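\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\sfH}{\mathsf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ct}{\mathfrak{ct}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\TMCP}{\mathsf{TMCP}}
\newcommand{\TCD}{\mathsf{TCD}}
\newcommand{\wTCD}{\mathsf{wTCD}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
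\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Hawking singularity theorem in possibly branching Lorentzian synthetic spaces, optimal constants and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper has three aims. The first is to prove the Hawking singularity theorem in globally hyperbolic Lorentzian geodesic spaces under the timelike measure contraction property $\TMCP^e(K,N)$ alone. This removes from the theorem of Cavalletti and Mondino both the non-branching assumption and the assumption on the causally reversed space.

The second is to find the optimal bound for all values of the parameters. For $K=0$ it is the classical one. For $K\neq 0$ it is strictly larger, already on weighted intervals, so that the constant in their theorem has to be corrected.

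The third is to recover the classical constant, still without non-branching, from the weak timelike curvature-dimension condition. This condition is needed only in thin time slabs, and $K$ may depend on time. The result follows from an area comparison theorem, which also gives volume bounds and the stability of mean curvature bounds under convergence of spaces.
\end{abstract}

\tableofcontents

\section*{Introduction}

Hawking's singularity theorem \cite{Haw} bounds the proper time that can elapse after a contracting spacelike hypersurface, in a globally hyperbolic spacetime satisfying the strong energy condition. Cavalletti and Mondino \cite{CM} introduced the synthetic timelike Ricci lower bounds $\TCD^e_p(K,N)$, $\wTCD^e_p(K,N)$ and $\TMCP^e(K,N)$ for the Lorentzian spaces of Kunzinger and S\"amann \cite{KS}. Their main application \cite[Theorem 5.6]{CM} is a Hawking theorem for \emph{timelike non-branching} spaces that satisfy $\TMCP^e(K,N)$ in \emph{both} time directions. Here we remove these two restrictions and determine the best constants.

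\subsection*{Motivations}

A basic feature of the synthetic conditions is that they pass to limits \cite[Section 3.3]{CM}, \cite{MRS}. Non-branching does not: strictly concave Lorentzian norms can converge to a polyhedral one. It is also hard to verify for metrics below $C^{1,1}$. One would therefore like the singularity theorem to hold in the whole class of spaces produced by the stability theorems.

To our knowledge, all versions of the theorem under synthetic timelike Ricci bounds assume some form of non-branching, because they partition the future of the hypersurface into geodesics. Braun and McCann \cite{BM} treated variable curvature bounds in timelike essentially non-branching spaces. With the same localization technique, Braun \cite{Br2} obtained Heintze--Karcher inequalities and volume singularity theorems, and Akdemir \cite{Ak} refined the bound when the two time directions have different curvature parameters. The results in positive signature \cite{Ke1,BKMW} assume essential non-branching as well. Without non-branching one knows Bonnet--Myers and Bishop--Gromov inequalities \cite{CM,Br1} and d'Alembert comparison theorems \cite{Oct}; these do not involve a mean curvature hypothesis. For manifolds with a rough metric and distributional curvature bounds, see \cite{CGHKS,BS,KRSV}.

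\subsection*{Outline of the content of the paper}

Throughout, $(X,\sfd,\mm,\ll,\leq,\tau)$ is a globally hyperbolic measured Lorentzian geodesic space, $V\subset X$ is achronal and future timelike complete, and $\tau_V(x)=\sup_{a\in V}\tau(a,x)$ for $x\in I^+(V)$.

\subsubsection*{Mean curvature bounds without a partition into rays}

The mean curvature bounds of \cite{CM} are defined through the partition into rays, so they have to be reformulated first. We call $E\subset I^+(V)$ a \emph{tube} if, together with a point, it contains the maximizers from $V$ to that point. Let $v_E(t)=\mm(E\cap\{\tau_V\le t\})$. If $v_E(t)=A\,(t+Ht^2/2+o(t^2))$ with $A>0$, then $H$ equals
$$
\sfH(E):=\liminf_{t\downarrow0}\frac{v_E(2t)-2v_E(t)}{t\,v_E(t)}.
$$
We say that $V$ has \emph{forward mean curvature at most $H_0$} if $\sfH(E)\le H_0$ for all bounded tubes of positive measure (Definition \ref{def:H}). The classical bound implies this one. So does the bound of \cite{CM}, given two non-degeneracy properties of $V$ which are used implicitly there and without which the singularity theorem fails; see Section \ref{ss:compat}.

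\subsubsection*{The optimal Hawking theorem for $\TMCP^e(K,N)$ spaces}

Let $\fs_\kappa$ solve $\fs''+\kappa\fs=0$, $\fs(0)=0$, $\fs'(0)=1$, and put $\fc_\kappa=\fs_\kappa'$ and $\ct_\kappa=\fc_\kappa/\fs_\kappa$. For $N>1$ the classical constant $D_{H_0,K,N}$ is the first $r>0$ with $(N-1)\,\ct_{K/(N-1)}(r)=-H_0$. We introduce
$$
D^e_{H_0,K,N}:=\inf\Big\{r>0\,:\,N\,\ct_{K/N}(r)-\frac1r<-H_0\Big\}\in[0,\infty].
$$

\begin{theoremA}[Theorem \ref{thm:MCP} and Proposition \ref{prop:sharp}]
Let $K,H_0\in\R$ and $N\in[1,\infty)$. If $X$ satisfies $\TMCP^e(K,N)$ and $V$ has forward mean curvature at most $H_0$, then
$$\tau_V\le D^e_{H_0,K,N}\quad\text{on }I^+(V),$$
and this bound is optimal. If the causally reversed space also satisfies $\TMCP^e(K,N)$, the optimal bound is the same for $K\le0$, and is $\min\{D^e_{H_0,K,N},\,2D^e_{0,K,N}\}$ for $K>0$.
\end{theoremA}

For $K=0$ and $H_0<0$ this is Hawking's bound $(N-1)/|H_0|$. For $K\ne0$ the optimal bounds exceed $D_{H_0,K,N}$, and they are attained by non-branching spaces. Hence \cite[Theorem 5.6]{CM} does not hold with the stated constant when $K\neq0$. Remark \ref{rem:correction} locates the step of the proof that fails.

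\subsubsection*{The classical constant for $\wTCD^e_p(K,N)$ spaces}

The bound stated in \cite{CM} becomes true under the curvature-dimension condition, and branching is again allowed.

\begin{theoremB}[Theorem \ref{thm:CD}]
Let $K,H_0\in\R$, $N\in(1,\infty)$ and $p\in(0,1)$. If $X$ satisfies $\wTCD^e_p(K,N)$ and $V$ has forward mean curvature at most $H_0$, then
$$\tau_V\le D_{H_0,K,N}\quad\text{on }I^+(V).$$
Moreover, for every bounded tube $E$ the function $v_E$ is absolutely continuous, and the area $v_E'(t)$ divided by $\big(\fc_{K/(N-1)}(t)+\frac{H_0}{N-1}\fs_{K/(N-1)}(t)\big)^{N-1}$ is non-increasing on $(0,D_{H_0,K,N})$.
\end{theoremB}

This extends the smooth comparison theorem of Treude and Grant \cite{TG}, whose model spacetimes show that it is sharp. In Theorem \ref{thm:CD} the curvature condition is assumed only in thin slabs $\{|\tau_V-s|<\delta\}$, and $K$ may be any continuous function of $s$. In Section \ref{sec:app} we deduce volume bounds and the stability of our mean curvature bound.

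\subsubsection*{Method and earlier ideas}

Theorem A comes from contracting a tube towards finitely many of its points. This approximation is familiar from the construction of optimal maps \cite{CH}, \cite[Section 3.4]{CM}. For the cost $\tau$ the contracted pieces remain disjoint even when geodesics branch.

Theorem B requires a substitute for the Raychaudhuri inequality along a ray. We use the least factor $\theta(s,t)$ by which a part of a tube expands between the levels $s$ and $t$, a continuous relative of Pl\"unnecke's magnification ratios of layered graphs. Strassen's theorem \cite{St} turns $\theta$ into transport plans, and entropy convexity then yields a three-point inequality for $\theta$ (Proposition \ref{prop:ray}). If the area comparison fails, a Hahn decomposition argument selects a tube \emph{all} of whose parts expand too fast. The three-point inequality carries this excess back to $V$, against the mean curvature bound.

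Three further ingredients are borrowed. The optimality of monotone transport along rays is due to Cavalletti \cite{Ca}; see \cite[Section 4.3]{CM}. Gaining one dimension by optimizing the thickness of thin shells is an idea of Cavalletti and Sturm \cite{CS}. Replacing uniqueness of geodesics by an extremal choice of measures goes back to Rajala \cite{Ra1}, and to Braun \cite{Br0} in Lorentzian signature.

\section{Preliminaries}

\subsection{Lorentzian geodesic spaces and timelike Ricci bounds}

We use the terminology of \cite[Section 1.1]{CM}. The following properties of a globally hyperbolic measured Lorentzian geodesic space are all that we need.
\begin{itemize}
\item $(X,\sfd)$ is proper and $\mm$ is a Radon measure with full support.
\item $\le$ is a closed preorder, and $J^+(A)\cap J^-(B)$ is compact for compact $A,B$.
\item $\tau:X^2\to[0,\infty)$ is continuous, and $\tau(x,y)>0$ if and only if $x\ll y$, which implies $x\le y$. Moreover $\tau(x,y)+\tau(y,z)\le\tau(x,z)$ for $x\le y\le z$.
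\item Any $x\ll y$ are joined by a geodesic, that is, a continuous curve $\gamma:[0,1]\to X$ with $\tau(\gamma_s,\gamma_t)=(t-s)\tau(x,y)$ for $s<t$.
\end{itemize}

For a compactly supported probability measure $\mu$, let $\Ent(\mu)=\int\rho\log\rho\,\dd\mm$ if $\mu=\rho\,\mm$, and $\Ent(\mu)=+\infty$ otherwise. Put $U_N(\mu)=\exp(-\Ent(\mu)/N)$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
U_N(\mu)^N\le\mm(A)\quad\text{if }\mu(A)=1,
\end{equation}
with equality for the normalized restriction of $\mm$ to $A$. For $\lambda\in(0,1)$ and $\vartheta>0$, let $\sigma^{(\lambda)}_\kappa(\vartheta)=\fs_\kappa(\lambda\vartheta)/\fs_\kappa(\vartheta)$ if $\kappa\vartheta^2<\pi^2$, and $+\infty$ otherwise. This is monotone and continuous in $\vartheta$.

Fix $p\in(0,1)$. A coupling is \emph{optimal} if it maximizes $\int\tau^p\,\dd\pi$ among the couplings with the same marginals concentrated on $\{x\le y\}$. An \emph{$\ell_p$-geodesic} $(\mu_\lambda)_{\lambda\in[0,1]}$ is the family of laws of $\gamma_\lambda$, where $\gamma$ is a random geodesic whose endpoints are optimally coupled.

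A compactly supported pair $(\mu_0,\mu_1)$ is \emph{strongly timelike $p$-dualisable} if it has an optimal coupling, and its optimal couplings are exactly the couplings concentrated on one measurable cyclically monotone subset of $\{x\ll y\}$ \cite[Definition 2.27]{CM}. Cyclical monotonicity refers to the cost equal to $\tau^p$ on causal pairs and to $-\infty$ elsewhere. This property holds if $\supp\mu_0\times\supp\mu_1\subset\{x\ll y\}$ \cite[Corollary 2.29]{CM}.

\begin{definition}[{\cite[Definitions 3.2 and 3.7, Proposition 3.3]{CM}}]
Let $\mu_0,\mu_1$ range over compactly supported probability measures of finite entropy.

The condition $\wTCD^e_p(K,N)$ asks that every strongly timelike $p$-dualisable pair $(\mu_0,\mu_1)$ admit an optimal coupling $\pi$ and an $\ell_p$-geodesic with
\begin{equation}\label{eq:TCD}
U_N(\mu_\lambda)\ge\sigma^{(1-\lambda)}_{K/N}(\|\tau\|_{L^2(\pi)})\,U_N(\mu_0)+\sigma^{(\lambda)}_{K/N}(\|\tau\|_{L^2(\pi)})\,U_N(\mu_1),\qquad\lambda\in(0,1).
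\end{equation}

The condition $\TMCP^e(K,N)$ asks that, whenever $\mu_0(I^-(y))=1$, there be an $\ell_p$-geodesic from $\mu_0$ to $\delta_y$ with
\begin{equation}\label{eq:TMCP}
U_N(\mu_\lambda)\ge\sigma^{(1-\lambda)}_{K/N}\big(\|\tau(\cdot,y)\|_{L^2(\mu_0)}\big)\,U_N(\mu_0),\qquad\lambda\in(0,1).
\end{equation}
\end{definition}

We say that $\wTCD^e_p(K,N)$ holds \emph{in} a set $S\subset X$ if it holds for pairs supported in $S$. This is invariant under causal reversal.

We shall use the following form of Strassen's theorem. Here $\Gamma(B)$ is the set of all $y$ such that $(x,y)\in\Gamma$ for some $x\in B$.

\begin{theorem}[{\cite[Theorem 11]{St}}]\label{thm:strassen}
Let $\alpha,\beta$ be finite Borel measures on a compact metric space $Z$, and let $\Gamma\subset Z^2$ be closed. Suppose that $\alpha(B)\le\beta(\Gamma(B))$ for all compact $B$. Then some measure concentrated on $\Gamma$ has first marginal $\alpha$ and second marginal at most $\beta$.
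\end{theorem}

The theorem is usually stated for equal masses. To reduce to that case, add to the first factor an isolated point of mass $\beta(Z)-\alpha(Z)$, related to every point of $Z$.

\subsection{Comparison functions}

Let $N\ge1$. Put $R=\pi\sqrt{N/K}$ if $K>0$ and $R=\infty$ otherwise. On $(0,R)$ define
\begin{equation}\label{eq:g}
g(r):=\frac{\fs_{K/N}(r)^N}{r},\qquad G:=(\log g)'=N\,\ct_{K/N}-\frac1r,\qquad\text{so that}\quad\sigma^{(\lambda)}_{K/N}(r)^N=\lambda\,\frac{g(\lambda r)}{g(r)}.
\end{equation}
Then $D^e_{H_0,K,N}=\inf\{r\in(0,R):G(r)<-H_0\}$, with $\inf\emptyset=\infty$. If $K>0$, then $G\to-\infty$ at $R$, so $D^e_{H_0,K,N}<R$. We set $D_{H_0,K,N}=\infty$ when its defining equation has no solution.

\begin{lemma}\label{lem:G}
Write $D^e=D^e_{H_0,K,N}$ and, for $N>1$, $D=D_{H_0,K,N}$.
\begin{enumerate}
\item If $K>0$, then $G$ is strictly decreasing. If $K\le0$, then $G\ge0$. For every $K$, if $D^e<\infty$ then $G$ is non-increasing on $(0,D^e]$.
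\item Let $N>1$. If $K=0$, then $D^e=D$. If $K\neq0$ and $D<\infty$, then $D^e>D$. If $K<0$, then $\inf G>\sqrt{-K(N-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K=0$ we have $G=(N-1)/r$ and everything is clear. In general $G'=r^{-2}-N\fs_{K/N}^{-2}$, which is negative if $K>0$. If $K<0$, then $\ct_{K/N}>1/r$, so $G>0$. In this case $\fs_{K/N}(r)/r$ increases, so $G$ decreases up to some $r_*\ge0$ and increases afterwards. Hence a finite $D^e$ is at most $r_*$.

The expansion $\ct_\kappa(r)=\frac1r-\sum_{n\ge1}\frac{2\kappa r}{n^2\pi^2-\kappa r^2}$ shows that $\ct_\kappa(r)$ is strictly concave in $\kappa<\pi^2/r^2$. Therefore $G>(N-1)\ct_{K/(N-1)}$ for $K\ne0$, as long as $Kr^2<(N-1)\pi^2$. In particular $G>-H_0$ on $(0,D]$, which gives $D^e>D$. For $K<0$ we obtain $G>\sqrt{-K(N-1)}$ everywhere, and the limits of $G$ at $0$ and $\infty$ are $+\infty$ and $\sqrt{-KN}$. This proves the last claim.
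\end{proof}

\subsection{The order associated to $\tau_V$}

Future timelike completeness (FTC) means that $V\cap J^-(x)$ has compact closure in $V$ for each $x\in I^+(V)$. Set
$$u(x):=\sup_{a\in V}\tau(a,x),\qquad x\in X.$$
Then $u$ is finite and lower semicontinuous, and $u=\tau_V$ on $I^+(V)=\{u>0\}$. Let $\cB_n$ be the closed ball of radius $n$ around a fixed point, let $V_n$ be the closure of $V\cap\cB_n$, and put
$$Z_n:=\big(J^+(V_n)\cap J^-(\cB_n)\big)\setminus I^+(V\setminus\cB_n).$$

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item The sets $Z_n$ are compact, causally convex and increasing, and they cover $I^+(V)$. If $x\in I^+(V)$ and $x\le y\in Z_n$, then $x\in Z_n$.
\item The restriction of $u$ to $Z_n$ is continuous, and
\begin{equation}\label{eq:steep}
u(y)-u(x)\ge\tau(x,y)\qquad\text{for }x\le y\text{ in }Z_n.
\end{equation}
For each $x\in Z_n$ there is $a\in Z_n$ with $a\le x$, $u(a)=0$ and $\tau(a,x)=u(x)$.
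\item The function $u:X\to\R$ is continuous at every $y$ with $I^+(y)\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the reverse triangle inequality, the closed set $X\setminus I^+(V\setminus\cB_n)$ contains the causal past of each of its points. By FTC, it contains any given $x\in I^+(V)$ for large $n$. This gives 1.

On $Z_n$ we have $u=\max_{a\in V_n}\tau(a,\cdot)$, which is continuous. At $x\in Z_n$ we can choose a maximizer $a\le x$, also when $u(x)=0$, and then $a\in Z_n$. For $y\ge x$ we get $u(y)\ge\tau(a,y)\ge u(x)+\tau(x,y)$. This is \eqref{eq:steep}, and applied to $a\le x$ it gives $u(a)=0$.

Finally, let $y\ll y'$. On the open set $I^-(y')$, either $u$ vanishes, or by FTC it is a maximum of $\tau(a,\cdot)$ over a compact set of points $a$.
\end{proof}

On $\bigcup_nZ_n$ define
$$x\preceq y\quad\Longleftrightarrow\quad x\le y\ \text{ and }\ u(y)-u(x)=\tau(x,y).$$
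By \eqref{eq:steep} and the reverse triangle inequality this is a preorder, closed on each $Z_n$. By \eqref{eq:steep} again, if $x\preceq y$ and $u(x)<u(y)$, then every geodesic $\gamma$ from $x$ to $y$ satisfies
\begin{equation}\label{eq:interp}
x\preceq\gamma_\lambda\preceq y,\qquad u(\gamma_\lambda)=(1-\lambda)u(x)+\lambda u(y).
\end{equation}

\noindent\textbf{Notation.} The letter $Z$ stands for one of the $Z_n$. For $A\subset Z$ and $I\subset\R$ we write
$$A_I:=A\cap u^{-1}(I),\qquad\nu_A:=u_\sharp(\mm\llcorner A),$$
$$\dn A:=\{x\in Z:x\preceq y\text{ for some }y\in A\},\qquad\up A:=\{y\in Z:x\preceq y\text{ for some }x\in A\}.$$
If $A$ is compact or $\sigma$-compact, so are $\dn A$ and $\up A$. We say that $A$
\begin{itemize}
\item is a \emph{lower set} if $\dn A=A$, and is \emph{convex} if $\dn A\cap\up A=A$;
\item \emph{reaches} $b$ if $A\cap\{u<b\}\subset\dn(A\cap\{u=b\})$;
\item \emph{originates from} $a$ if $A\cap\{u>a\}\subset\up(A\cap\{u=a\})$.
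\end{itemize}
By \eqref{eq:interp}, a convex set that reaches $b$ reaches every $b'<b$, and one that originates from $a$ originates from every $a'>a$. Lower sets are convex and originate from $0$. If $B\subset\{u\ge b\}$, then $\dn B$ reaches $b$.

\section{Synthetic mean curvature bounds}

\subsection{Tubes and their initial expansion}

\begin{definition}[Forward mean curvature bounded above]\label{def:H}
A \emph{tube} is a Borel set $E\subset I^+(V)$ such that $x\in I^+(V)$ and $x\preceq y\in E$ imply $x\in E$. It is \emph{bounded} if it lies in some $Z_n$. Put $v_E(t):=\mm(E\cap\{0<u\le t\})$ and, for bounded $E$,
$$\sfH(E):=\liminf_{t\downarrow0}\frac{v_E(2t)-2v_E(t)}{t\,v_E(t)},$$
with $\sfH(E):=+\infty$ if $v_E(t)=0$ for some $t>0$. We say that $V$ has \emph{forward mean curvature at most $H_0$} if $\sfH(E)\le H_0$ for every bounded tube with $\mm(E)>0$.
\end{definition}

If $E\subset Z$ is a Borel lower set, then $E\cap\{u>0\}$ is a bounded tube by Lemma \ref{lem:Z}, and we write $\sfH(E)$ for its value of $\sfH$. Conversely, every bounded tube arises in this way, up to a null set, from a $\sigma$-compact lower set: take $\dn B$, where $B$ is a $\sigma$-compact subset of full measure.

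\begin{lemma}\label{lem:H}
Let $E$ be a bounded tube with $\nu_E=f\,\dd t$ on $(0,\ve)$, and let $j\in C^1([0,\ve))$ be positive. If $f/j$ is non-decreasing, then $\sfH(E)\ge j'(0)/j(0)$. If $f/j$ is non-increasing and not identically zero, then $\sfH(E)\le j'(0)/j(0)$.
\end{lemma}

\begin{proof}
We have $v_E(2t)-v_E(t)=\int_0^tf(r+t)\,\dd r$. In the first case $f(r+t)\ge f(r)\,j(r+t)/j(r)$, and in the second case the opposite inequality holds. To conclude, note that $j(r+t)/j(r)=1+t\,j'(0)/j(0)+o(t)$ uniformly for $r\in[0,t]$.
\end{proof}

\begin{remark}[A branching example]
For $n\ge2$ let $X=\{x\in(-\infty,0]^n:\max_i|x_i|\le2\min_i|x_i|\}$, with Lebesgue measure, the coordinatewise order and $\tau(x,y)=(\min_i(y_i-x_i))^+$. Homotheties show that $\TMCP^e(0,n)$ holds. For the compact achronal set $V=\{\tau(\cdot,0)=1\}$ we have $\tau_V=1-\tau(\cdot,0)$ on $I^+(V)$. Almost every point of $I^+(V)$ is joined by maximizers to a continuum of points of $V$, so the partition of \cite{CM} does not exist.

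A tube contains the radial segment from $V$ to each of its points. In polar coordinates it follows that $\nu_E$ has a density $f$ with $f(t)/(1-t)^{n-1}$ non-increasing. Thus $V$ has forward mean curvature at most $-(n-1)$, and Theorem A holds with equality at the origin.
\end{remark}

\subsection{Comparison with earlier notions}\label{ss:compat}

\begin{remark}[The smooth setting]
Let $V$ be a smooth spacelike achronal FTC hypersurface in a smooth globally hyperbolic spacetime. Suppose that the divergence of its future unit normal is at most $H_0$. Let $\Phi(a,t)$ be the normal exponential map and $\mathcal J(a,t)$ its Jacobian. For a bounded tube $E$, the sets $S_t=\{a\in V:\Phi(a,t)\in E,\ u(\Phi(a,t))=t\}$ decrease in $t$ and lie in a compact subset of $V$. The density of $\nu_E$ is $f(t)=\int_{S_t}\mathcal J(a,t)\,\dd{\rm vol}_V$, which is positive near $0$ if $\mm(E)>0$. For each $\eta>0$ the function $e^{-(H_0+\eta)t}f(t)$ is non-increasing near $0$. By Lemma \ref{lem:H}, $V$ has forward mean curvature at most $H_0$.
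\end{remark}

Suppose now that $X$ satisfies the assumptions of \cite[Theorem 5.6]{CM}. Suppose also that $V$ is closed; this follows from FTC if all points have non-empty chronological future. Up to a null set, $I^+(V)$ is then partitioned into rays $X_\alpha$ parametrized by $u$, and
$$\mm\llcorner I^+(V)=\int h(\alpha,\cdot)\,\mathcal L^1\llcorner X_\alpha\,\qq(\dd\alpha).$$
Let $f_0(\alpha)\in V$ be the initial point of $X_\alpha$, let $h(\alpha,0)$ be the limit of the density there, and put $\cH_0=(f_0)_\sharp(h(\cdot,0)\qq)$. The upper bound $H_0$ of \cite[Definition 5.2]{CM} requires $\cH_0$ to be a Radon measure. Tested on the indicator of a bounded Borel set $S\subset V$, it reads
\begin{equation}\label{eq:CMH}
\liminf_{t\downarrow0}\frac{\mm(V_{t,S})-t\,\cH_0(S)}{t^2/2}\le H_0\,\cH_0(S),
\end{equation}
where $V_{t,S}$ consists of the points with $u\le t$ on rays starting in $S$.

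\begin{proposition}[Compatibility with the non-branching definition]\label{prop:compat}
In this setting, assume that outside a $\qq$-null set $h(\cdot,0)$ is positive and $f_0$ is injective. Then the upper bound $H_0$ in the sense of \cite{CM} implies the one of Definition \ref{def:H}.
\end{proposition}

\begin{proof}
Let $E$ be a bounded tube of positive measure. It meets each ray in an initial segment. Let $A$ be the set of $\alpha$ for which this segment has positive length. After discarding a null subset of $A$, the set $S=f_0(A)$ is Borel and bounded. By assumption, $a_0:=\cH_0(S)=\int_Ah(\alpha,0)\,\qq(\dd\alpha)$ lies in $(0,\infty)$. Put $a(t)=v_E(t)/t$. Fatou's lemma gives $\liminf_{t\downarrow0}a(t)\ge a_0$.

Suppose that $\sfH(E)>H_1>H_0$. Then $a(2t)\ge e^{H_1t/2}a(t)$ for all small $t$. Applying this to $t/2,t/4,\dots$ we find $a(t)\ge e^{H_1t/2}a_0$. Hence
$$\mm(V_{t,S})\ge v_E(t)\ge a_0\big(t+H_1t^2/2\big)$$
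for small $t$, which contradicts \eqref{eq:CMH}.
\end{proof}

\begin{remark}[The two conditions on $V$]
Both conditions in Proposition \ref{prop:compat} enter the proof of \cite[Theorem 5.6]{CM}, where an inequality tested against functions on $V$ is converted into an inequality for $\qq$-almost every ray. Neither can be omitted from that theorem, even for $K=0$.

On $[0,\infty)$ with $\tau(x,y)=(y-x)^+$ and $\mm=t^2\dd t$, the set $V=\{0\}$ has $\cH_0=0$ and satisfies \cite[Definition 5.2]{CM} for every $H_0$. Next, glue $([0,1],(1-t)\dd t)$ and $([0,\infty),\dd t)$ at their initial points, and let $V$ be the common point. Then $\cH_0(V)=2$, and that definition holds with $H_0=-1/2$. These spaces are timelike non-branching and satisfy $\TMCP^e(0,3)$ in both time directions, but $\tau_V$ is unbounded. Definition \ref{def:H} assigns them no negative bound.
\end{remark}

\section{Hawking singularity theorem for $\TMCP^e(K,N)$ spaces}

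\subsection{Contraction towards a level set}

For compact sets $B,Y\subset X$ and $\lambda\in(0,1)$, let $M_\lambda(B,Y)$ be the set of all $z$ such that
$$x\le z\le y,\qquad\tau(x,z)=\lambda\tau(x,y),\qquad\tau(z,y)=(1-\lambda)\tau(x,y)$$
for some $x\in B$ and $y\in Y$. This set is compact.

\begin{lemma}\label{lem:point}
Let $B\subset I^-(y)$ be compact with $\mm(B)>0$. Assume either $\TMCP^e(K,N)$, or that $\wTCD^e_p(K,N)$ holds in a set containing $B$ and a neighbourhood of $y$. Then
$$\mm\big(M_\lambda(B,\{y\})\big)\ge\mm(B)\,\min_{x\in B}\sigma^{(1-\lambda)}_{K/N}(\tau(x,y))^N.$$
\end{lemma}

\begin{proof}
Let $\mu_0$ be the normalized restriction of $\mm$ to $B$. In the first case use \eqref{eq:TMCP} and \eqref{eq:jensen}. In the second case let $\mu_1$ be the normalized restriction of $\mm$ to a small closed ball $Y$ around $y$. Then \eqref{eq:TCD} and \eqref{eq:jensen} give $\mm(M_\lambda(B,Y))\ge\mm(B)\min_{B\times Y}\sigma^{(1-\lambda)}_{K/N}(\tau)^N$. As $Y$ shrinks to $y$, the compact sets $M_\lambda(B,Y)$ decrease to $M_\lambda(B,\{y\})$.
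\end{proof}

\begin{proposition}[Contraction of convex sets]\label{prop:contr}
Let $A\subset Z$ be $\sigma$-compact and convex, and let $0\le a<b<\infty$ with $b-a\le R$.
\begin{enumerate}
\item If $A$ reaches $b$ and $X$ satisfies $\TMCP^e(K,N)$, then $\nu_A=f\,\dd t$ on $(a,b)$, with $f(t)/g(b-t)$ non-decreasing.
\item If $A$ originates from $a$ and the causally reversed space satisfies $\TMCP^e(K,N)$, then $\nu_A=f\,\dd t$ on $(a,b)$, with $f(t)/g(t-a)$ non-increasing.
\end{enumerate}
In both statements the curvature assumption may be replaced by $\wTCD^e_p(K,N)$ in $\{a-\delta<u<b+\delta\}$, for some $\delta>0$.
\end{proposition}

\begin{proof}
We start with 1. We may replace $b$ by $b'<b$ and let $b'\uparrow b$ at the end. So we can assume that the points of $A\cap\{u=b\}$ have non-empty chronological future. By Lemma \ref{lem:Z}, $u$ is continuous at these points. Hence Lemma \ref{lem:point} applies to them under either curvature assumption.

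\smallskip
\textbf{Step 1.} Let $I\subset(a,b)$ be a compact interval, $\lambda\in(0,1)$ and $T(r)=(1-\lambda)r+\lambda b$. We show that
\begin{equation}\label{eq:contr}
\nu_A(T(I))\ge\nu_A(I)\,\min_{r\in I}\sigma^{(1-\lambda)}_{K/N}(b-r)^N.
\end{equation}
The set $A\cap\{u=b\}$ is an increasing union of compact sets $Y$, and the corresponding sets $\dn Y$ cover $A_I$. It is therefore enough to prove \eqref{eq:contr} with $\nu_A(I)$ replaced by $\mm(B)$, for one such $Y$ and a compact $B\subset A_I\cap\dn Y$.

On $B$ we have $\max_{y\in Y}\tau(\cdot,y)=b-u$. Given a small $\ve>0$, uniform continuity provides $y_1,\dots,y_m\in Y$ with
$$0<b-u(x)-\ve\le\max_i\tau(x,y_i)\le b-u(x),\qquad x\in B.$$
For $x\in X$ let $i(x)$ be the least index that maximizes $\tau(x,y_i)$.

Let $x\in B$, $i=i(x)$ and $z\in M_\lambda(\{x\},\{y_i\})$. We claim that $i(z)=i$. If $z\not\ll y_j$, then $\tau(z,y_j)=0<\tau(z,y_i)$. If $z\ll y_j$, then
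$$\tau(z,y_j)\le\tau(x,y_j)-\tau(x,z)\le\tau(x,y_i)-\tau(x,z)=\tau(z,y_i),$$
and the second inequality is strict for $j<i$. This proves the claim.

Consequently, for compact sets $B^i\subset\{x\in B:i(x)=i\}$, the sets $M_\lambda(B^i,\{y_i\})$ are pairwise disjoint. They lie in the compact set $S_\ve\subset Z$ of all $z$ such that
$$x\le z\le y,\qquad\tau(x,z)\ge\lambda(b-u(x))-\ve,\qquad\tau(z,y)\ge(1-\lambda)(b-u(x))-\ve$$
for some $x\in B$ and $y\in Y$. Lemma \ref{lem:point} and inner regularity give
$$\mm(S_\ve)\ge\mm(B)\,\min\big\{\sigma^{(1-\lambda)}_{K/N}(\vartheta)^N:\ b-\max I-\ve\le\vartheta\le b-\min I\big\}.$$
As $\ve\downarrow0$, the sets $S_\ve$ decrease to $S_0$. For $z\in S_0$, inequality \eqref{eq:steep} forces $x\preceq z\preceq y$ and $u(z)=T(u(x))$. By convexity $S_0\subset A_{T(I)}$, and \eqref{eq:contr} follows.

\smallskip
\textbf{Step 2.} By \eqref{eq:contr}, one atom of the finite measure $\nu_A$ in $(a,b)$ would produce uncountably many. So there are none. Put $\hat\nu=\fs_{K/N}(b-\cdot)^{-N}\nu_A$ on $(a,b)$. Applying \eqref{eq:contr} to finer and finer subdivisions of $I$ gives $\hat\nu(T(I))\ge\hat\nu(I)$.

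In the variable $\zeta=-\log(b-r)$, the maps $T$ are exactly the translations to the right. Thus $\hat\nu$ has non-negative distributional derivative in $\zeta$. It is therefore a non-decreasing function times $\dd\zeta=\dd r/(b-r)$, which proves 1.

\smallskip
\textbf{Step 3.} For 2, repeat Steps 1 and 2 in the causally reversed space, with $-u$ in place of $u$. Each target $y_i$ with $B^i\ne\emptyset$ now has $B^i$ in its original chronological future. So $u$ is again continuous at $y_i$, and Lemma \ref{lem:point} applies.
\end{proof}

\subsection{The singularity theorem}

\begin{theorem}[Hawking singularity theorem without non-branching]\label{thm:MCP}
Let $X$ be a globally hyperbolic measured Lorentzian geodesic space satisfying $\TMCP^e(K,N)$, with $K\in\R$ and $N\in[1,\infty)$. Let $V$ be an achronal FTC set with forward mean curvature at most $H_0\in\R$. Then
\begin{equation}\label{eq:one}
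\tau_V\le D^e_{H_0,K,N}\quad\text{on }I^+(V).
\end{equation}
In particular, no future directed timelike geodesic starting on $V$ is longer than $D^e_{H_0,K,N}$. If $K>0$ and the causally reversed space also satisfies $\TMCP^e(K,N)$, then
\begin{equation}\label{eq:two}
\tau_V\le\min\{D^e_{H_0,K,N},\,2D^e_{0,K,N}\}\quad\text{on }I^+(V).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $0<b<\min\{\sup u,R\}$. The set $\{u>b\}$ is open and non-empty, so it contains a compact subset $B$ of some $Z$ with $\mm(B)>0$. The compact lower set $E=\dn B$ reaches $b$. By Proposition \ref{prop:contr}, $\nu_E=f\,\dd t$ on $(0,b)$, with $f(t)/g(b-t)$ non-decreasing. Lemma \ref{lem:H} yields
$$-G(b)\le\sfH(E)\le H_0.$$
Since this holds for all such $b$, we obtain \eqref{eq:one}.

\smallskip
\textbf{Step 2.} Under the additional assumptions, \eqref{eq:one} gives $\sup u<R$. Let $b$ and $E$ be as in Step 1. By the second part of Proposition \ref{prop:contr}, $\nu_E=f\,\dd t$ on $(0,R)$, with $f/g$ non-increasing. As $\nu_E((b,R))>0$, it follows that $f>0$ on $(0,b)$. The quotient of the two monotone functions, namely $g(t)/g(b-t)$, is then non-decreasing on $(0,b)$. Differentiating at $t=b/2$ gives $G(b/2)\ge0$. By Lemma \ref{lem:G}, $b\le2D^e_{0,K,N}$.
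\end{proof}

\subsection{Sharpness}

\begin{proposition}[Optimality of the constants]\label{prop:sharp}
Let $L\in(0,\infty]$ be the right-hand side of \eqref{eq:one} or, for $K>0$, of \eqref{eq:two}. There is a timelike non-branching pair $(X,V)$ that satisfies the corresponding assumptions of Theorem \ref{thm:MCP} and has $\sup\tau_V=L$. If $K\le0$, it satisfies $\TMCP^e(K,N)$ in both time directions.
\end{proposition}

\begin{proof}
We use closed intervals with the usual order, $\tau(x,y)=(y-x)^+$, $\mm=h\,\dd t$ and $V=\{0\}$. Tubes are intervals, so $V$ has forward mean curvature at most $(\log h)'(0)$.

\smallskip
\textbf{Step 1.} We check that $\TMCP^e(K,N)$ holds if
\begin{equation}\label{eq:1d}
(\log h)'(x)\ge-G(y-x)\qquad\text{for all }x<y\text{ in }X.
\end{equation}
Condition \eqref{eq:1d} says that $h/g(y-\cdot)$ is non-decreasing. By \eqref{eq:g}, the $\mm$-Jacobian of the map $x\mapsto x_\lambda=(1-\lambda)x+\lambda y$ then satisfies
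$$(1-\lambda)\,h(x_\lambda)/h(x)\ge\sigma^{(1-\lambda)}_{K/N}(y-x)^N.$$
So the image $\mu_\lambda$ of $\mu_0$ has $\Ent(\mu_\lambda)\le\Ent(\mu_0)-N\int\log\sigma^{(1-\lambda)}_{K/N}(y-x)\,\dd\mu_0$. The function $\log\sigma^{(1-\lambda)}_{K/N}(\vartheta)$ is convex in $\vartheta^2$ (see \cite{EKS}), and Jensen's inequality gives \eqref{eq:TMCP}. In the same way, the reversed condition holds if $(\log h)'(x)\le G(x-y)$ for all interior points $x$ and all $y<x$.

\smallskip
\textbf{Step 2.} If $L=\infty$, then $K\le0$ and $G\ge\max\{0,-H_0\}$. Take $X=\R$ and $h(t)=e^{t\min\{H_0,0\}}$. Both conditions of Step 1 hold.

\smallskip
\textbf{Step 3.} If $L<\infty$, take $X=[0,L]$ and $h(t)=g(L-t)$. Then $(\log h)'(0)=-G(L)\le H_0$. Condition \eqref{eq:1d} holds because $G$ is non-increasing on $(0,L]$. For the same reason, the reversed condition follows from
\begin{equation}\label{eq:sum}
G(x)+G(L-x)\ge0,\qquad0<x<L.
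\end{equation}
This is clear for $K\le0$. For $K>0$ put $q(r)=\fs_{K/N}(r)/r$. By the addition formula for the sine, \eqref{eq:sum} is equivalent to $Nq(L)\ge q(x)q(L-x)$. Since $q$ is log-concave on $(0,R)$, it suffices to check $x=L/2$. There \eqref{eq:sum} holds if $L\le2D^e_{0,K,N}$.
\end{proof}

\begin{remark}[The constant in {\cite[Theorem 5.6]{CM}}]\label{rem:correction}
Let $K\ne0$, $N>1$ and $D_{H_0,K,N}<\infty$. The two-sided examples above satisfy all the assumptions of that theorem, including its own mean curvature bound and the conditions of Proposition \ref{prop:compat}. By Lemma \ref{lem:G} they have $L>D_{H_0,K,N}$. For $K>0$ this uses also $2D^e_{0,K,N}>2D_{0,K,N}=\pi\sqrt{(N-1)/K}>D_{H_0,K,N}$. For $K<0$ and $H_0$ in the non-empty range $-\inf G\le H_0<-\sqrt{-K(N-1)}$, the example is even geodesically complete.

The reason lies in the proof of \cite[Theorem 4.18]{CM}. There the sharp one-dimensional measure contraction inequality is obtained on short intervals, and then extended by a local-to-global argument. That inequality does not globalize: a constant density on $\R$ satisfies it on short intervals for every $K$. For $K=0$ this step is not needed.
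\end{remark}

\begin{remark}[Higher dimensions]
The discrepancy occurs in every dimension $n$. Choose $N$ so large that $N\coth r-(n+1)/r\ge N-\frac14$ for all $r>0$. Put $K=-N$ and $H_0=\frac14-N<-\sqrt{-K(N-1)}$. Let $X$ be the cylinder $\{(t,x):|x|\le1/(2N)\}$ in $n$-dimensional Minkowski space, with weight $e^{H_0t}$. On causal pairs $|\Delta t|\le\tau+1/N$. So a homothety of ratio $1-\lambda$ towards a point in the future or in the past has $\mm$-Jacobian at least $(1-\lambda)^{n+1}e^{H_0\lambda\tau}\ge\sigma^{(1-\lambda)}_{-1}(\tau)^N$. As in Step 1 above, $\TMCP^e(K,N)$ holds in both directions. The slice $V=\{t=0\}$ has mean curvature $H_0$, and $\tau_V$ is unbounded.
\end{remark}

\section{Area comparison under the timelike curvature-dimension condition}

\subsection{Statement and first estimates}

In this section $N\in(1,\infty)$, $p\in(0,1)$, and $k:[0,\infty)\to\R$ is continuous. We assume:
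\begin{equation}\label{eq:slab}
\begin{gathered}
\text{for every $s>0$ and every $K<k(s)$ there is $\delta>0$ such that}\\
\text{$\wTCD^e_p(K,N)$ holds in $\{|u-s|<\delta\}$.}
\end{gathered}
\end{equation}
A $\wTCD^e_p(K,N)$ space satisfies \eqref{eq:slab} with $k\equiv K$. Given $H_0\in\R$, let $w$ solve
\begin{equation}\label{eq:ode}
(N-1)w''+kw=0,\qquad w(0)=1,\qquad w'(0)=H_0/(N-1).
\end{equation}
Let $D\in(0,\infty]$ be its first zero, and put $\sfJ=w^{N-1}$ on $[0,D)$ and $\sfJ=0$ on $[D,\infty)$. For $k\equiv K$ we have $D=D_{H_0,K,N}$.

\begin{theorem}[Area comparison and Hawking theorem with the classical constant]\label{thm:CD}
Let $X$ be a globally hyperbolic measured Lorentzian geodesic space, let $V$ be an achronal FTC set, and assume \eqref{eq:slab}. The following are equivalent:
\begin{enumerate}
\item[(i)] $V$ has forward mean curvature at most $H_0$;
\item[(ii)] for every bounded tube $E$, the measure $\nu_E$ is concentrated on $(0,D)$ and has there a density $f$ with $f/\sfJ$ non-increasing.
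\end{enumerate}
If they hold, then $\tau_V\le D$ on $I^+(V)$.
\end{theorem}

The implication (ii)$\Rightarrow$(i) is Lemma \ref{lem:H}, and uses no curvature assumption. Also, (ii) makes the open set $\{u>D\}$ negligible, hence empty. The rest of the section proves (i)$\Rightarrow$(ii).

\begin{lemma}\label{lem:apriori}
Let $A\subset Z$ be $\sigma$-compact and convex.
\begin{enumerate}
\item If $A$ reaches $b$, then $\nu_A$ has a right-continuous density $f_A$ on $(0,b)$. For $r\le r'$ in a compact interval $I\subset(0,b)$, we have $f_A(r')\ge e^{-C(r'-r)}f_A(r)$.
\item If $A$ originates from $a\ge0$, then $\nu_A$ has a right-continuous density $f_A$ on $(a,\infty)$. For $r\le r'$ in a compact interval $I\subset(a,\infty)$, we have $f_A(r')\le e^{C(r'-r)}f_A(r)$.
\end{enumerate}
The constant $C\geq0$ may depend on $I$ and on $b$ or $a$, but not on $A$.
\end{lemma}

\begin{proof}
By \eqref{eq:slab}, Proposition \ref{prop:contr} applies on a short interval around each level, chosen independently of $A$. Use that $\log g$ is locally Lipschitz, and cover $I$ by finitely many smaller intervals.
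\end{proof}

\subsection{Transport between thin shells}

Let $I_0,I_1$ be non-degenerate compact intervals with $\max I_0<\min I_1$, and let $T:I_0\to I_1$ be the increasing affine bijection. Define the compact set
$$\Gamma(I_0,I_1):=\{(x,y)\in Z_{I_0}\times Z_{I_1}:\ x\preceq y,\ u(y)=T(u(x))\}\subset\{x\ll y\}.$$

\begin{lemma}\label{lem:opt}
Suppose that $\mu_0$ and $\mu_1$ have a coupling concentrated on $\Gamma(I_0,I_1)$. Then their optimal couplings are exactly those concentrated on $\Gamma(I_0,I_1)$, and $(\mu_0,\mu_1)$ is strongly timelike $p$-dualisable.
\end{lemma}

\begin{proof}
Choose $\varphi$ on $I_0$ with $\varphi'(r)=p\,(T(r)-r)^{p-1}$. For $t\in I_1$, the derivative of $r\mapsto\varphi(r)+(t-r)^p$ has the sign of $t-T(r)$. This function therefore attains its maximum $\psi(t)$ only at $r=T^{-1}(t)$. For $x\in Z_{I_0}$ and $y\in Z_{I_1}$ with $x\le y$, we get
$$\tau(x,y)^p\le(u(y)-u(x))^p\le\psi(u(y))-\varphi(u(x)),$$
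with equality throughout exactly on $\Gamma(I_0,I_1)$. Summing over cycles shows that this set is cyclically monotone. Integrating against couplings gives the remaining claims.
\end{proof}

For the next two results, fix a $\sigma$-compact lower set $E\subset Z$ and $b>0$ such that
\begin{equation}\label{eq:E}
E\text{ reaches }b\qquad\text{and}\qquad\mm(E\cap\{u\ge b\})>0.
\end{equation}
An \emph{upper part} of $E$ is a $\sigma$-compact set $W$ with $W=E\cap\up W$. Upper parts are convex and reach $b$. For $0<s<t<b$ define the \emph{least expansion}
$$\theta(s,t):=\inf\Big\{\frac{f_W(t)}{f_W(s)}\,:\,W\text{ an upper part of }E,\ f_W(s)>0\Big\}.$$
By Lemma \ref{lem:apriori}(2) and \eqref{eq:E} we have $f_E>0$ on $(0,b)$, so $\theta$ is finite. By Lemma \ref{lem:apriori}(1), on each compact subinterval of $(0,b)$,
\begin{equation}\label{eq:theta}
\theta(s,t)\ge e^{-C(t-s)},\qquad\theta(s',t')\ge e^{-C(s-s')-C(t'-t)}\,\theta(s,t)\quad\text{for }s'\le s<t\le t'.
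\end{equation}

\begin{lemma}[From expansion to transport]\label{lem:kernel}
Let $I_0,I_1\subset(0,b)$ and $T$ be as above. Let $c>0$ satisfy $T'\,\theta(r,T(r))\ge c$ for all $r\in I_0$. Then every probability measure $\mu$ of finite entropy concentrated on $E_{I_0}$ has a coupling, concentrated on $\Gamma(I_0,I_1)$, with a measure $\mu'$ such that
$$\mu'(E_{I_1})=1,\qquad U_N(\mu')\ge c^{1/N}U_N(\mu).$$
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(I_0,I_1)$.

\smallskip
\textbf{Step 1.} We show that $\mm(E\cap\Gamma(B))\ge c\,\mm(B)$ for compact $B\subset E_{I_0}$. Divide $I_0$ into $2^m$ equal closed intervals $I^i$, and consider the upper parts $W^i=E\cap\up(B_{I^i})$. Then
$$\nu_{W^i}(T(I^i))=\int_{I^i}f_{W^i}(T(r))\,T'\,\dd r\ge c\,\nu_{W^i}(I^i)\ge c\,\mm(B_{I^i}).$$
Since $\nu_E$ has no atoms in $(0,b)$, the set $S_m=\bigcup_i(W^i)_{T(I^i)}$ has measure at least $c\,\mm(B)$. The sets $S_m$ decrease. If $y$ lies in all of them, there are $x_m\in B$ with $x_m\preceq y$ and $T(u(x_m))\to u(y)$. By compactness $y\in E\cap\Gamma(B)$, which proves the claim.

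\smallskip
\textbf{Step 2.} By Step 1 and inner regularity, Theorem \ref{thm:strassen} applies to $\mm\llcorner E_{I_0}$ and $c^{-1}\mm\llcorner E_{I_1}$. It gives a measure $\pi$ on $\Gamma$ with first marginal $\mm\llcorner E_{I_0}$ and second marginal $\beta\le c^{-1}\mm\llcorner E_{I_1}$.

Write $\mu=\rho\,\mm$, and let $\mu'=\rho'\beta$ be the second marginal of $\rho(x)\,\pi$. Then $\rho'$ is the conditional expectation of $\rho(x)$ given $y$. By Jensen's inequality,
$$\Ent(\mu')\le\int\rho'\log\rho'\,\dd\beta-\log c\le\Ent(\mu)-\log c.\qedhere$$
\end{proof}

\subsection{A Raychaudhuri inequality for the least expansion}

\begin{proposition}\label{prop:ray}
Let $s_0>0$, $K'<k(s_0)$ and $\kappa=K'/(N-1)$. There is an open interval $O\ni s_0$, independent of $E$ and $b$, with the following property. If $r<s<t$ lie in $O\cap(0,b)$ and $s=(1-\lambda)r+\lambda t$, then
\begin{equation}\label{eq:ray}
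\sigma^{(1-\lambda)}_\kappa(t-r)\,\theta(r,s)^{-\frac1{N-1}}+\sigma^{(\lambda)}_\kappa(t-r)\,\theta(s,t)^{\frac1{N-1}}\le1.
\end{equation}
\end{proposition}

\begin{proof}
Fix $K\in(K',k(s_0))$. Near $\vartheta=0$ we have $G(\vartheta)-(N-1)\ct_\kappa(\vartheta)=-(K-K')\vartheta/3+O(\vartheta^3)$. Choose $O$ so short that this difference is defined and negative on $(0,|O|]$, and that $\wTCD^e_p(K,N)$ holds in $u^{-1}(O)$. Integrating from $\lambda'\vartheta$ to $\vartheta$ and using \eqref{eq:g}, we get
\begin{equation}\label{eq:coeff}
\sigma^{(\lambda')}_{K/N}(\vartheta)^N\ge\lambda'\,\sigma^{(\lambda')}_\kappa(\vartheta)^{N-1}\qquad\text{for }\lambda'\in(0,1),\ 0<\vartheta\le|O|.
\end{equation}

\smallskip
\textbf{Step 1.} Three shells. Fix $L_0,L_1>0$ and put $L=(1-\lambda)L_0+\lambda L_1$. For small $\ve>0$ let
$$I_0=[r,r+\ve L_0],\qquad I_1=[t,t+\ve L_1],\qquad I_*=(1-\lambda_\ve)I_0+\lambda_\ve I_1,$$
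where $\lambda_\ve$ is chosen so that $\max I_*=s$. Then $\lambda_\ve\to\lambda$ and $|I_*|=\ve(L+o(1))$ as $\ve\to0$. By \eqref{eq:theta}, Lemma \ref{lem:kernel} applies to the pair $(I_*,I_1)$ with a constant
$$c_\ve=(1+o(1))\,\theta(s,t)\,L_1/L.$$

Let $W$ be an upper part with $f_W(r)>0$, and let $\mu_0$ be the normalized restriction of $\mm$ to $W_{I_0}$. Let $\mathcal M$ be the set of probability measures of finite entropy that are concentrated on $E$ and can be coupled with $\mu_0$ on $\Gamma(I_0,I_1)$. This set is non-empty by \eqref{eq:theta} and Lemma \ref{lem:kernel}. Put
$$\bar U:=\sup_{\mu_1\in\mathcal M}U_N(\mu_1)\in\big(0,\mm(Z)^{1/N}\big].$$

\smallskip
\textbf{Step 2.} The curvature condition. Let $\mu_1\in\mathcal M$. By Lemma \ref{lem:opt} we may apply \eqref{eq:TCD}, and every optimal coupling $\pi$ is concentrated on $\Gamma(I_0,I_1)$. On this set $\tau(x,y)$ is a function of $u(x)$. Hence $\vartheta_\ve:=\|\tau\|_{L^2(\pi)}$ does not depend on $\mu_1$ or $\pi$, and $\vartheta_\ve\to t-r$. Put $\sigma_0=\sigma^{(1-\lambda_\ve)}_{K/N}(\vartheta_\ve)$ and $\sigma_1=\sigma^{(\lambda_\ve)}_{K/N}(\vartheta_\ve)$. The intermediate measure $\mu_*:=\mu_{\lambda_\ve}$ satisfies
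\begin{equation}\label{eq:star}
U_N(\mu_*)\ge\sigma_0U_N(\mu_0)+\sigma_1U_N(\mu_1).
\end{equation}

Almost every geodesic $\gamma$ of the plan starts in $W$ and ends in $E$. By \eqref{eq:interp}, $\gamma_{\lambda_\ve}\in W$ and $(\gamma_0,\gamma_{\lambda_\ve})\in\Gamma(I_0,I_*)$. This gives two upper bounds for $U_N(\mu_*)$. First, $U_N(\mu_*)\le\nu_W(I_*)^{1/N}$ by \eqref{eq:jensen}. Second, Lemma \ref{lem:kernel} couples $\mu_*$ on $\Gamma(I_*,I_1)$ with a measure $\mu_1'$ on $E$ such that $U_N(\mu_1')\ge c_\ve^{1/N}U_N(\mu_*)$. Gluing the two couplings shows that $\mu_1'\in\mathcal M$, so $c_\ve^{1/N}U_N(\mu_*)\le\bar U$.

Insert these bounds in \eqref{eq:star} and take the supremum over $\mu_1$. For $Q:=\sigma_0U_N(\mu_0)+\sigma_1\bar U$ we obtain $Q\le\nu_W(I_*)^{1/N}$ and $c_\ve^{1/N}Q\le\bar U$. Therefore
$$\sigma_0\Big(\frac{\nu_W(I_0)}{\nu_W(I_*)}\Big)^{1/N}+\sigma_1c_\ve^{1/N}\le\frac{\sigma_0U_N(\mu_0)+\sigma_1\bar U}{Q}=1.$$
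By right-continuity, $\nu_W(I_0)=(1+o(1))\,\ve L_0f_W(r)$. By Lemma \ref{lem:apriori}(1), $\nu_W(I_*)\le(1+o(1))\,\ve Lf_W(s)$. Letting $\ve\to0$ and then taking the supremum over $W$, we find
\begin{equation}\label{eq:thick}
\sigma^{(1-\lambda)}_{K/N}(t-r)\Big(\frac{L_0}{\theta(r,s)}\Big)^{1/N}+\sigma^{(\lambda)}_{K/N}(t-r)\big(L_1\,\theta(s,t)\big)^{1/N}\le L^{1/N}.
\end{equation}

\smallskip
\textbf{Step 3.} Choice of the thicknesses. Let $P_0,P_1>0$ be the two summands in \eqref{eq:ray}. Choose $L_0=P_0/(1-\lambda)$ and $L_1=P_1/\lambda$, so that $L=P_0+P_1$. By \eqref{eq:coeff}, the two summands in \eqref{eq:thick} are at least $P_0$ and $P_1$ respectively. Thus $L\le L^{1/N}$, that is, $L\le1$.
\end{proof}

\subsection{Proof of the area comparison}

\begin{proof}[Proof of Theorem \ref{thm:CD}, (i)$\Rightarrow$(ii)]
Fix $\eta>0$. Define $w_\eta$, $D_\eta$ and $\sfJ_\eta$ as in \eqref{eq:ode}, with $k-\eta$ and $H_0+\eta$ in place of $k$ and $H_0$.

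For each $s_0\in(0,D_\eta)$, take the interval $O$ of Proposition \ref{prop:ray} for $K'=k(s_0)-\eta/2$. Shrink it so that $O\subset(0,D_\eta)$, $\kappa|O|^2<\pi^2$, and $k-\eta\le K'$ on $O$. We call the resulting intervals \emph{admissible}. On such an interval $w_\eta''+\kappa w_\eta\ge0$. By Sturm comparison,
\begin{equation}\label{eq:sturm}
w_\eta(s)\le\sigma^{(1-\lambda)}_\kappa(t-r)\,w_\eta(r)+\sigma^{(\lambda)}_\kappa(t-r)\,w_\eta(t)
\end{equation}
for $r<t$ in $O$ and $s=(1-\lambda)r+\lambda t$.

\smallskip
\textbf{Step 1.} Fast expansion propagates to $V$. Let $E$ and $b$ satisfy \eqref{eq:E}. Call a pair $s<t$ in $(0,\min\{b,D_\eta\})$ \emph{fast} if $\theta(s,t)\ge\sfJ_\eta(t)/\sfJ_\eta(s)$. We show that no admissible interval contains a fast pair.

Suppose that $r<s<t$ lie in an admissible interval and that $(s,t)$ is fast. By \eqref{eq:ray} and \eqref{eq:sturm},
$$\sigma^{(1-\lambda)}_\kappa(t-r)\,\theta(r,s)^{-\frac1{N-1}}\le1-\sigma^{(\lambda)}_\kappa(t-r)\frac{w_\eta(t)}{w_\eta(s)}\le\sigma^{(1-\lambda)}_\kappa(t-r)\frac{w_\eta(r)}{w_\eta(s)}.$$
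So $(r,s)$ is fast as well.

Now let $(s,t)$ be a fast pair in an admissible interval, and let $0<r<r'<s$. By compactness of $[r,s]$ there is a chain $t=t_0>s=t_1>t_2>\dots>t_m=r$ through $r'$ in which any three consecutive terms lie in an admissible interval. By induction all pairs $(t_{i+1},t_i)$ are fast. Testing $\theta$ with $W=E$ gives $f_E(r')/\sfJ_\eta(r')\ge f_E(r)/\sfJ_\eta(r)$. Thus $f_E/\sfJ_\eta$ is non-decreasing on $(0,s)$. Lemma \ref{lem:H} yields $\sfH(E)\ge H_0+\eta$, contradicting (i).

\smallskip
\textbf{Step 2.} An extremal tube. Let $E_0\subset Z$ be a $\sigma$-compact lower set. By Lemma \ref{lem:apriori}(2), $\nu_{E_0}$ has a right-continuous density on $(0,\infty)$. Suppose that $f_{E_0}/\sfJ_\eta$ fails to be non-increasing on $(0,D_\eta)$. Monotonicity is a local property, so there are $s<t$ in one admissible interval and a number $c$ with
$$f_{E_0}(t)>c\,f_{E_0}(s),\qquad c>\sfJ_\eta(t)/\sfJ_\eta(s).$$
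For small $\ve\in(0,(t-s)/4)$, the finite signed measure
$$F(A):=\nu_A([t,t+\ve])-c\,\nu_A([s,s+\ve])$$
on $Z$ satisfies $F(E_0)>0$. Let $\bar F>0$ be its supremum over the Borel lower subsets of $Z$.

This family is closed under countable unions and intersections. For two of its members,
$$F(A\cap A')=F(A)+F(A')-F(A\cup A')\ge F(A)+F(A')-\bar F.$$
Choose members $A^n$ with $F(A^n)\ge\bar F-2^{-n}$. Then $F(\bigcap_{n\ge m}A^n)\ge\bar F-2^{1-m}$, so $A=\bigcup_m\bigcap_{n\ge m}A^n$ attains $\bar F$.

Let $B$ be a $\sigma$-compact subset of $A\cap\{u\ge t\}$ of full measure, and put $E=\dn B\subset A$. Passing from $A$ to $E$ keeps the positive term of $F$ and does not increase the negative one, so $F(E)=\bar F$. The set $E$ satisfies \eqref{eq:E} with $b=t$. If $W$ is an upper part of $E$, then $E\setminus W$ is a Borel lower set. By maximality,
\begin{equation}\label{eq:FW}
F(W)\ge0\qquad\text{for every upper part $W$ of $E$.}
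\end{equation}

\smallskip
\textbf{Step 3.} The extremal tube has a fast pair. Let $W$ be an upper part of $E$, and put
$$W'=E\cap\up(W\cap\{u\le s+\ve\}).$$
This is an upper part contained in $W$. It agrees with $W$ on $\{u\le s+\ve\}$ and originates from $(s+t)/2$. Using in turn $W'\subset W$, Lemma \ref{lem:apriori}(2), \eqref{eq:FW} and Lemma \ref{lem:apriori}(1), we get
$$\ve f_W(t-\ve)\ge\ve f_{W'}(t-\ve)\ge e^{-2C\ve}\nu_{W'}([t,t+\ve])\ge c\,e^{-2C\ve}\nu_W([s,s+\ve])\ge c\,e^{-3C\ve}\,\ve f_W(s).$$
Here $C$ depends on $s$ and $t$, but not on $\ve$, $E$ or $W$. Hence $\theta(s,t-\ve)\ge c\,e^{-3C\ve}$. For small $\ve$ the pair $(s,t-\ve)$ is therefore fast, which contradicts Step 1. So $f_{E_0}/\sfJ_\eta$ is non-increasing on $(0,D_\eta)$.

\smallskip
\textbf{Step 4.} Conclusion. As $\eta\to0$ we have $w_\eta\to w$ locally uniformly. It follows that $f_{E_0}/\sfJ$ is non-increasing on $(0,D)$. If $D<\infty$, this gives $f_{E_0}(r)\to0$ as $r\uparrow D$, and then $f_{E_0}=0$ on $[D,\infty)$ by Lemma \ref{lem:apriori}(2). Every bounded tube agrees with some $E_0\cap\{u>0\}$ up to a null set, so (ii) holds.
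\end{proof}

\begin{remark}[Locality]
Assumption \eqref{eq:slab} is local in time but not in space: the measures in Proposition \ref{prop:ray} are spread over whole shells. We do not treat branching spaces in which $\wTCD^e_p(K,N)$ is known only near each point. In positive signature such local conditions do not globalize \cite{Ra2}.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Volume comparison}

\begin{corollary}[A Heintze--Karcher type inequality]
Assume \eqref{eq:slab}, and let $V$ have forward mean curvature at most $H_0$. For every tube $E$, in particular for $E=I^+(V)$, the function $v_E(t)/\int_0^t\sfJ$ is non-increasing with values in $[0,\infty]$. Consequently the area $\mathcal A(E):=\lim_{t\downarrow0}v_E(t)/t$ exists, and
$$v_E(t)\le\mathcal A(E)\int_0^t\sfJ(r)\,\dd r\qquad\text{for all }t>0.$$
\end{corollary}

\begin{proof}
For a bounded tube, the quotient is the average over $(0,t)$ of a non-increasing function with respect to $\sfJ\,\dd r$. A general tube is the increasing union of the bounded tubes $E\cap Z_n$.
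\end{proof}

This also covers the values of $H_0$ for which $D=\infty$. For example, let $k\equiv K<0$ and $H_0=-\sqrt{-K(N-1)}$. Then $\sfJ(t)=e^{H_0t}$, so $\mm(I^+(V))\le\mathcal A(I^+(V))/|H_0|$. This is a volume singularity theorem of the kind obtained by localization in \cite{Br2}.

\subsection{Stability of mean curvature bounds}

We use the convergence of \cite[Section 3.3]{CM}. For a related result in $\mathsf{RCD}$ spaces, see \cite{Ke2}.

\begin{theorem}[Stability]
Let $X_j$, $j\in\N\cup\{\infty\}$, be globally hyperbolic measured Lorentzian geodesic spaces. Suppose that they are topologically embedded, preserving $\le$ and $\tau$, in a globally hyperbolic Lorentzian geodesic space $\bar X$, and that $\mm_j\to\mm_\infty$ in duality with $C_c(\bar X)$. Let $V_j\subset X_j$ be compact achronal sets with $V_j\to V_\infty$ in the Hausdorff distance of $\bar X$.

Let $N>1$. If for all $j\in\N$ the space $X_j$ satisfies $\wTCD^e_p(K,N)$ and $V_j$ has forward mean curvature at most $H_0$, then $V_\infty$ has forward mean curvature at most $H_0$.
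\end{theorem}

\begin{proof}
\textbf{Step 1.} For a given tube $E$, property (ii) of Theorem \ref{thm:CD} is equivalent to
\begin{equation}\label{eq:weak}
\int_E(\psi\sfJ)(u-\delta)\,\dd\mm\le\int_E\psi(u)\,\sfJ(u+\delta)\,\dd\mm\qquad\text{for all }\delta>0,\ 0\le\psi\in C_c((0,\infty)).
\end{equation}
That (ii) implies \eqref{eq:weak} is a change of variables. Conversely, approximate by $\psi$ the indicator of a compact interval $I\subset(0,D)$ with $I+\delta\subset[D,\infty)$. This gives $\nu_E([D,\infty))=0$. On $(0,D)$, inequality \eqref{eq:weak} says that $\sfJ^{-1}\nu_E$ has non-positive distributional derivative, which is (ii).

By monotone convergence, \eqref{eq:weak} holds for all tubes of $X_j$, $j\in\N$.

\smallskip
\textbf{Step 2.} The functions $u_j=\max_{a\in V_j}\tau(a,\cdot)$ are continuous on $\bar X$ and converge locally uniformly to $u_\infty$. Let $E$ be a bounded tube of $X_\infty$, let $B\subset E$ be compact, and let $B^\ve$ be its closed $\ve$-neighbourhood in $\bar X$. Consider the compact sets
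$$E_j^\ve=\{x\in J^+(V_j):\ x\le y\text{ and }u_j(y)-u_j(x)=\tau(x,y)\text{ for some }y\in B^\ve\}\subset\bar X.$$
The set $E_j^\ve\cap X_j\cap\{u_j>0\}$ is a tube of $X_j$ containing $B^\ve\cap X_j\cap\{u_j>0\}$. Hence
$$\int_{B^\ve}(\psi\sfJ)(u_j-\delta)\,\dd\mm_j\le\int_{E_j^\ve}\psi(u_j)\,\sfJ(u_j+\delta)\,\dd\mm_j,\qquad j\in\N.$$
All the sets $E_j^\ve$ lie in one compact set, and their limit points as $j\to\infty$ lie in $E^\ve_\infty$. Passing to the limit gives
$$\int_B(\psi\sfJ)(u_\infty-\delta)\,\dd\mm_\infty\le\int_{E_\infty^\ve}\psi(u_\infty)\,\sfJ(u_\infty+\delta)\,\dd\mm_\infty.$$
As $\ve\downarrow0$, the sets $E^\ve_\infty\cap X_\infty\cap\{u_\infty>0\}$ decrease to a subset of $E$. Taking the supremum over $B$, we obtain \eqref{eq:weak} for $E$. So (ii) holds for $V_\infty$, and (i) follows by Lemma \ref{lem:H}.
\end{proof}

\subsection{Spacetimes with a continuous metric}

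A globally hyperbolic, causally plain spacetime with a $C^0$ metric is a globally hyperbolic Lorentzian geodesic space, and its Cauchy hypersurfaces are achronal and FTC \cite[Section 1.1]{CM}. Theorems \ref{thm:MCP} and \ref{thm:CD} therefore give the following statement, with no assumption on the branching of geodesics.

\begin{corollary}
Let $M$ be such a spacetime, with its volume measure, and let $V$ be a Cauchy hypersurface with forward mean curvature at most $H_0$. If $M$ satisfies $\TMCP^e(K,N)$ with $N\ge1$, then $\tau_V\le D^e_{H_0,K,N}$ on $I^+(V)$. If it satisfies $\wTCD^e_p(K,N)$ with $N>1$, then $\tau_V\le D_{H_0,K,N}$ on $I^+(V)$. Whenever the relevant constant is finite, $M$ is future timelike geodesically incomplete.
\end{corollary}

\end{document}
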